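\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cb}{\partial^{*}}
\newcommand{\CT}{\textsc{Center Transversal}}
\newcommand{\DHS}{\textsc{Discrete Ham Sandwich}}

\title{The Complexity of Center Transversals\\ and of Ham Sandwiches with Small Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The center transversal theorem is the common generalisation of the ham sandwich and centerpoint theorems. It provides a flat of codimension $r$ that has depth $1/(r+1)$ in each of several point sets. We determine the complexity of finding such a flat, up to an exponentially small displacement, for every fixed $r$. The problem is PPA-complete when $r$ is odd and PPAD-complete when $r$ is even. The same classification holds for every depth above $1/(r+2)$, and at depth $1/(r+2)$ the problem always belongs to PPAD. The hard instances have coordinates in $\{-1,0,1\}$ and at most $r+2$ points per set. The case $r=1$ shows that \DHS\ is PPA-complete with unary coordinates, which answers a question of Filos-Ratsikas and Goldberg.
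\end{abstract}

\paragraph{Keywords:} Computational complexity; TFNP; center transversals; ham sandwich cuts

\section{Introduction}

Papadimitriou \cite{Pap} defined the classes PPA and PPAD to describe search problems whose solutions are guaranteed by a path-following argument. In both, circuits describe an exponentially large graph made of paths and cycles. One end of a path is given, and the task is to find another end. The graph is undirected for PPA and directed for PPAD. Thus PPAD is contained in PPA, and the containment is strict relative to an oracle \cite{BCEIP}.

The first PPA-complete problems with no circuit in their input were found by Filos-Ratsikas and Goldberg \cite{FG18,FG19}. One of them is the following.

\begin{definition}[Discrete Ham Sandwich]
Given $n$ finite sets of integer points in $\R^n$, find a hyperplane such that each of its two closed halfspaces contains at least half of every set.
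\end{definition}

The hardness proof in \cite{FG19} places a necklace on the moment curve, which makes the coordinates exponentially large. That paper asks whether the problem is still hard with unary coordinates. It also asks whether the accuracy required of a solution can decide which of the two classes a problem falls in.

The ham sandwich theorem is one end of a classical family of theorems. Rado's centerpoint theorem \cite{Rado} is the other end.

\begin{theorem}[Dol'nikov \cite{Dol}; \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV}]
Let $S_1,\dots,S_n$ be finite sets in $\R^{n+r-1}$. There is a flat of codimension $r$ such that every closed halfspace containing the flat contains at least $|S_i|/(r+1)$ points of each $S_i$.
\end{theorem}

Such a flat is a \emph{center transversal}. Taking $r=1$ gives a ham sandwich cut, and taking $n=1$ gives a centerpoint. Algorithms have been studied in low dimension: Agarwal et al.\ \cite{ACSS} compute a transversal line for two sets in $\R^3$. Brandenburg, De Loera and Meroni \cite{BDM} give semialgebraic methods for polytopal measures. We know of no complexity classification for any $r\ge2$ when $n$ is part of the input.

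We give one for every fixed $r$. The complexity alternates: odd codimensions are PPA-complete and even codimensions are PPAD-complete. A single classical theorem therefore supplies infinitely many natural complete problems for each class. For odd $r$ we also find the exact depth at which PPA-hardness ends, assuming the two classes differ.

\paragraph{Further Related Work:}
Deligkas et al.\ \cite{DFHM} proved that consensus halving is PPA-complete at constant accuracy. Liu, Xing and Yan \cite{LXY} recently showed that it is PPA-complete when every share must exceed $1/3$, and in PPAD when $1/3$ is allowed. Our depth threshold at $r=1$ is a counterpart of their result for point sets. Their upper bound also uses rotations of a circle, through a different argument. Finding a centerpoint belongs to both PPAD and PLS \cite{MMSS}. The link between PPA and non-orientable spaces goes back to Grigni \cite{Grigni} and Deng et al.\ \cite{DEFKQX}. In topological combinatorics, the parity of the codimension is known to matter for orientability in the Tverberg--Vre\'cica problem \cite{Ziv}.

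\section{Problems and Results}

\begin{definition}[Center Transversal]\label{def:ct}
Fix an integer $r\ge1$ and a rational $0<\beta\le1/(r+1)$. An instance of $(r,\beta)$-\CT\ consists of nonempty finite sets $S_1,\dots,S_n\subset\mathbb{Z}^d$, where $d=n+r-1$, and a rational $0<\delta\le1$ in binary. A solution is a flat $\Lambda$ of codimension $r$, given by $r$ rational equations, with the following property. For every $i$ and every affine function $h$ that vanishes on $\Lambda$ and has a unit gradient, at least $\beta|S_i|$ points $p\in S_i$ satisfy $h(p)\le\delta$.
\end{definition}

The tolerance $\delta$ ensures that short rational solutions exist. An exact center transversal has the stated property for every $\delta$. Checking a solution is a first-order sentence about $O(r)$ real variables, so it takes polynomial time \cite{Ren}. It is natural to fix $r$, since checking a centerpoint is coNP-complete in unbounded dimension \cite{Teng}.

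\begin{theorem}\label{thm:main}
Fix $r\ge1$ and a rational $0<\beta\le1/(r+1)$.
\begin{enumerate}
\item If $\beta>1/(r+2)$, then $(r,\beta)$-\CT\ is PPA-complete for odd $r$ and PPAD-complete for even $r$.
\item If $\beta\le1/(r+2)$, then $(r,\beta)$-\CT\ belongs to PPAD.
\end{enumerate}
The hardness results hold even if every set has $1$ or $r+2$ points, all coordinates lie in $\{-1,0,1\}$, and every point has at most three nonzero coordinates.
\end{theorem}

The unary question follows at once.

\begin{theorem}
\DHS\ is PPA-complete even if all coordinates lie in $\{-1,0,1\}$ and every set has at most three points.
\end{theorem}

\begin{proof}
Membership is proved in \cite{FG19}. For hardness, take $r=1$ and $\beta=1/2$ in Theorem~\ref{thm:main}. A ham sandwich cut is a solution for every $\delta$.
\end{proof}

\paragraph{Notation:}
We write $|\cdot|$ for the Euclidean norm. Constants, including those in $O(\cdot)$, depend only on $r$ unless stated otherwise. A quantity is \emph{exponential} if it is at most $2^{\mathrm{poly}}$ in the size of the input. A function attached to an input is \emph{tame} if it satisfies two conditions:
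\begin{itemize}
\item it is bounded and $\frac12$-H\"older, with exponential constants;
\item it can be evaluated to within $2^{-k}$ in time polynomial in $k$ and the input size.
\end{itemize}
For a unit vector $z\in\R^{r+1}$, we write $\Pi_z$ for the orthogonal projection onto $z^\perp$.

\subsection{Overview of the proof}

\subsubsection{Ideas from earlier work}
As in \cite{FG19}, our source of PPA-hardness is the two-dimensional Tucker problem \cite{ABB}, and we place it on a M\"obius strip. We compute with piecewise-linear circuits \cite{EY}, and we run redundant copies so that a few failures can be outvoted \cite{DGP,FGHS}. Doing arithmetic by intersecting flats is an idea of von Staudt. Our upper bounds turn the usual characteristic-class proof of the theorem into a finite computation. Proofs of transversal theorems from Borsuk--Ulam theorems on products of spheres and Stiefel manifolds appear in \cite{CCFH,MS}.

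\subsubsection{Technical innovations}
A flat of codimension $r$ through the origin assigns a vector in $\R^r$ to each coordinate axis. A set of $r+2$ points can then force one of these vectors to be a Radon point of $r+2$ others. We use this as a gate, and so bypass necklaces and consensus halving.

The difficulty is that the circuit has no constants. The flat determines its vectors only up to a change of basis, and any prescribed $r$ of them may be dependent. We use $r+1$ input vectors and force them to span $\R^r$. Their linear dependence is then a point of projective space. We compute in constantly many bases at once, of which at most $r$ can be degenerate, and take a majority. This lets us simulate arbitrary equations on projective space (Section~\ref{sec:sim}). When $r$ is odd, a complex structure on $\R^{r+1}$ confines all solutions to a M\"obius strip (Section~\ref{sec:hard}).

For even $r$ we group the equations of the flat into complex pairs. The symmetry group becomes a torus, which preserves orientation. We parametrise complex projective space by roots of polynomials and build a directed graph from winding numbers (Appendix~\ref{sec:member}).

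\section{Some building-blocks and definitions}

Until the end of Section~\ref{sec:hard} we assume $\beta>1/(r+2)$.

\subsection{Vector circuits}

\begin{definition}[Vector circuit]
A vector circuit has $r+2$ input variables $u_0,\dots,u_r,x$, an acyclic list of gates that define further variables, and two output variables $o_1,o_2$. Its instance of \CT\ has one basis vector $e_y$ for each variable $y$. Each gate contributes the following sets, where the arguments of a gate are distinct variables.
\begin{center}
\begin{tabular}{ll}
Gate & Sets\\ \hline
$y=0$ & $\{e_y\}$\\
$y=\pm a$ & $\{e_y\mp e_a\}$\\
$y=a+b$ & $\{e_y-e_a-e_b\}$\\
$y=y'=a/2$ & $\{e_y-e_{y'}\}$ and $\{e_y+e_{y'}-e_a\}$\\
$y=\mathrm{Rad}(a_1,\dots,a_{r+2})$ & $\{e_y-e_{a_j}:1\le j\le r+2\}$
\end{tabular}
\end{center}
The instance also contains the three sets $\{0\}$, $\{e_{o_1}\}$ and $\{e_{o_2}-e_x\}$.
\end{definition}

If there are $G$ non-input variables, then $d=G+r+2$ and $n=G+3$. So $d=n+r-1$, as required. The sets have the form promised in Theorem~\ref{thm:main}. Repeated arguments are obtained with copy gates.

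We call $y$ an \emph{$\varepsilon$-Radon point} of $r+2$ vectors if $y$ is within $\varepsilon$ of the convex hull of any $r+1$ of them.

\begin{lemma}\label{lem:values}
A solution assigns a vector in $\R^r$ to each variable so that:
\begin{enumerate}
\item the linear gates and the equations $o_1=0$ and $o_2=x$ hold to within $2\delta$;
\item the output of each $\mathrm{Rad}$ gate is a $2\delta$-Radon point of its arguments;
\item $\sum_y\ip{w}{y}^2=1$ for every unit $w$, where the sum is over all variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\{p:Yp+b=0\}$, where $Y$ has orthonormal rows. Assign $Ye_y$ to the variable $y$. This gives item 3. A singleton $\{p\}$ forces $|Yp+b|\le\delta$. Hence $|b|\le\delta$, and item 1 follows.

Since $\beta(r+2)>1$, for each unit $w$ at least two arguments of a Rad gate satisfy $\ip{w}{y}\le\ip{w}{a_j}+2\delta$. Any $r+1$ arguments include one of these two. Item 2 follows by separation.
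\end{proof}

\subsection{Computing in a basis}

In this subsection $b_1,\dots,b_r$ is a basis with constant condition number and vectors of norm $\Theta(1)$. We write $a_k$ for the $k$-th coordinate of a vector $a$ in this basis.

\begin{lemma}\label{lem:gates}
Let $y$ be an $\varepsilon$-Radon point of the vectors listed in each case.
\begin{enumerate}
\item \emph{(Median.)} The vectors are $t_1b_l,t_2b_l,t_3b_l$ and all $b_k$ with $k\ne l$, where $|t_j|\le M$ and $M\ge1$. Then $y$ is within $O(M\varepsilon)$ of $\mathrm{median}(t_1,t_2,t_3)\,b_l$.
\item \emph{(Projection.)} Let $v$ be $b_k$ or $b_k+b_l$ with $l\neq k$, and put $Pa=a-a_kv$. The vectors are $a\pm Mv$, where $M\ge|a_k|$, and the $r$ vertices of a fixed simplex that spans the $k$-th coordinate hyperplane and contains $Pa$. Then $y$ is within $O(\varepsilon)$ of $Pa$, with a constant depending on the simplex.
\end{enumerate}
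\end{lemma}

\begin{proof}
For the median, omitting $b_k$ shows that $y_k=O(\varepsilon)$ for each $k\ne l$. Now omit one of the three collinear vectors. Then $y$ is close to a convex combination whose weights on the vectors $b_k$ are $O(\varepsilon)$. So $y_l$ is within $O(M\varepsilon)$ of the interval between the two remaining numbers $t_j$. This holds for all three pairs, which gives the claim.

For the projection, omitting $a+Mv$ gives $y_k\le O(\varepsilon)$, and omitting $a-Mv$ gives $y_k\ge-O(\varepsilon)$. Let $\lambda_1,\dots,\lambda_r$ be the barycentric coordinates of the simplex, composed with $P$. They take the same nonnegative values at $a$ and at $a\pm Mv$. Omitting the $j$-th vertex therefore gives $\lambda_j(y)\le\lambda_j(a)+O(\varepsilon)$. Both sides sum to $1$ over $j$, apart from the error term. So $Py=Pa+O(\varepsilon)$, and finally $y=Py+y_kv$.
\end{proof}

If the actual arguments of a gate are within $\varepsilon'$ of the listed vectors, the lemma applies with $\varepsilon+\varepsilon'$.

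Subtracting the projection along $b_k$ from $a$ gives $a_kb_k$. The difference of the projections along $b_k$ and $b_k+b_l$ is $a_kb_l$. So a constant number of gates can move any coordinate of a bounded vector onto any axis.

\subsection{Scalar circuits}

A \emph{scalar circuit} operates on real numbers. It has the constant $1$, addition, negation, halving, and the gate $\mathrm{cl}(t)=\mathrm{median}(0,t,1)$. Representing $t$ by $tb_1$, a vector circuit can simulate all of these.

The next lemma is a standard sampling argument \cite{DGP,FGHS}. We include its proof.

\begin{lemma}\label{lem:scalar}
Let $p$ and $B$ be constants, with $B$ a power of two, and let $h:[-B,B]^p\to\R$ be tame. Given $\eta$ in binary, one can construct in polynomial time a scalar circuit that is within $\eta$ of $h$ on the whole box.
\end{lemma}

\begin{proof}
Rescale the box to $[\frac14,\frac12]^p$, and extend $h$ to $[0,1]^p$ by projecting onto the box. Choose a polynomial $k$ so that $h$ varies by at most $\eta/2$ over $\ell_\infty$-distance $2^{1-k}$. Take a Boolean circuit that evaluates $h$ to within $\eta/2$ on $k$-bit arguments. Its gates are simulated by $1-a$ and $\mathrm{cl}(a+b-1)$.

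Let $\theta$ be the largest power of two with $(2p+1)\theta\le2^{-k-1}$. Starting from $t_0=t$, put
\[
 a_j=\mathrm{cl}\bigl(\tfrac4\theta(t_{j-1}-\tfrac12)\bigr),\qquad t_j=2t_{j-1}-a_j .
\]
Then $a_1,\dots,a_k$ are the first $k$ bits of $t$, unless $t$ is within $\theta/4$ of a multiple of $2^{-k}$.

On input $q$, extract bits and evaluate the Boolean circuit at the $2p+1$ points $q+i\theta(1,\dots,1)$, for $0\le i\le2p$. Each coordinate spoils at most one of these points. So at least $p+1$ results are within $\eta$ of $h(q)$, and so is their median. Maxima and minima of bounded numbers, and hence this median, can be computed with $\mathrm{cl}$.
\end{proof}

\section{Reducing from equations on projective space to \CT}\label{sec:sim}

\begin{proposition}\label{prop:sim}
Let $S(z,\xi)$ and $f(z,\xi)$ be tame functions of $z,\xi\in\R^{r+1}$, defined for $|z|=1$ and $|\xi|\le4$. Suppose their values lie in $\R^{r+1}$, have norm at most $3$, and do not change when $z$ is replaced by $-z$. Given $0<\eta\le1$ in binary, one can construct in polynomial time a vector circuit and a tolerance $\delta$ with the following property. From any solution of the resulting instance one can compute, to any precision, a pair $(z,\xi)$ with
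\[
 \xi\perp z,\qquad |\Pi_zS(z,\xi)|\le\eta,\qquad |\Pi_zf(z,\xi)-\xi|\le\eta .
\]
\end{proposition}

We extend $S$ and $f$ to all $\xi$ by projecting $\xi$ onto the ball of radius $4$. The last inequality implies $|\xi|\le4$, so the extension does not affect the conclusion.

\subsection{Charts}

Index the coordinates of $\R^{r+1}$ by $0,\dots,r$. A \emph{chart} is a vector $c=(1,a,a^2,\dots,a^r)$ with $a\in\{1,\dots,(r+2)^r\}$. Any $r+1$ charts are linearly independent. So there is a constant $\gamma>0$ such that, for each unit $z$, all but at most $r$ charts have $|\ip{c}{z}|\ge\gamma$. We call these charts \emph{good} for $z$.

The vectors $e_k-c_ke_0$, for $1\le k\le r$, form a basis of $c^\perp$. If $c$ is good, then the vectors
\[
 b_k=\Pi_z(e_k-c_ke_0)
\]
form a basis of $z^\perp$ to which Lemma~\ref{lem:gates} applies.

Let $q'$ and $q''$ be the coordinates of $\Pi_ze_0$ and of $\xi\in z^\perp$ in this basis. Since $e_0-z/\ip{c}{z}$ lies in $c^\perp$, we have $q'_k=-z_k/\ip{c}{z}$. We can therefore recover $\pm z$ by normalising the vector $\tilde z$ defined by $\tilde z_k=-q'_k$ for $k\geq1$ and $\ip{c}{\tilde z}=1$. We then recover $\xi$ from $q''$.

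This recipe makes sense for every $q=(q',q'')\in\R^{2r}$. On a box of constant size it keeps $|\ip{c}{z}|$ bounded away from zero. Let $h_c(q)\in\R^{2r}$ list the coordinates of $\Pi_zS$ and $\Pi_zf$ in the basis $b_1,\dots,b_r$. Then $h_c$ is tame on every such box. Because $S$ and $f$ are even in $z$, the sign of $z$ does not matter.

\subsection{Construction of the circuit}

Let $B_1$ be an integer that bounds the coordinates, in good charts, of vectors of norm at most $3$. A second constant $B_2$ is fixed below. For each chart $c$, the circuit does the following.
\begin{enumerate}
\item It forms $b_k=u_k-c_ku_0$ for $1\le k\le r$.
\item It uses projection gates to move the $2r$ coordinates of $u_0$ and $x$ onto the axis $b_1$.
\item It runs scalar circuits that approximate $h_c$ on $[-B_2,B_2]^{2r}$ to within $\eta/C_0$, for a large constant $C_0$.
\item It moves each result onto its own axis $b_l$, and takes its median with $-B_1b_l$ and $B_1b_l$.
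\item It adds these medians up to obtain two vectors $o_1^c$ and $o_2^c$.
\end{enumerate}
The simplices in the projection gates have integer coordinates and constant size. They are chosen large enough for all the values that occur in good charts. Finally, $o_j$ is the root of a complete $(r+2)$-ary tree of Rad gates, of depth $r$, whose leaves are the vectors $o_j^c$.

The circuit does not depend on $\delta$, so we may choose $\delta$ last.

\subsection{Features of solutions}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Take the values given by Lemma~\ref{lem:values}. Let $U$ be the $r\times(r+1)$ matrix with columns $u_0,\dots,u_r$.

\emph{The inputs $u_k$ span $\R^r$.}
Consider a median gate in step 4, in any chart, good or not. All but one of its arguments are fixed integer combinations of the $u_k$, up to an error of $O(\delta)$. Its output is within $2\delta$ of their convex hull. Each root $o_j$ is within $O(\delta)$ of the convex hull of its leaves, and $|x-o_2|\le2\delta$. Therefore
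\begin{equation}\label{eq:x}
 x=U\zeta+O(\delta)\quad\text{for some $\zeta$ with $|\zeta|\le C_1$},
\end{equation}
where $C_1$ depends only on $B_1$ and $r$.

Let $w$ be a unit vector. By \eqref{eq:x}, every input $y$ has $|\ip{w}{y}|\le C_2(|U^{\top}w|+\delta)$ for a constant $C_2\ge1$. Each gate multiplies such a bound by at most $4$. Item 3 of Lemma~\ref{lem:values} now gives
\[
 1\le\sqrt d\,4^GC_2\,(|U^{\top}w|+\delta).
\]
Put $\kappa=1/(2\sqrt d\,4^GC_2)$. If $\delta\le\kappa$, then all $r$ singular values of $U$ are at least $\kappa$.

\emph{Normalising.}
Let the unit vector $z$ span the kernel of $U$. Apply the inverse of $U:z^\perp\to\R^r$ to the value of every variable. Then $u_k$ becomes $\Pi_ze_k$, and $x$ becomes a vector $\xi\in z^\perp$. Items 1 and 2 of Lemma~\ref{lem:values} still hold, with $2\delta$ replaced by $\delta_1=2\delta/\kappa$.

By \eqref{eq:x}, $|\xi|\le C_1+1$ when $\delta$ is small enough. Let $B_2$ be a power of two that bounds the coordinates, in good charts, of vectors of norm at most $C_1+1$. The pair $(\pm z,\xi)$ is unchanged by a change of basis of $\R^r$. So it can be computed by linear algebra from the given equations of $\Lambda$.

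\emph{Good charts compute correctly.}
In a good chart, compare the actual values with those of an error-free run of steps 1--5. All error-free values are bounded by an exponential quantity $M$. By Lemma~\ref{lem:gates}, each gate multiplies the error bound by $O(M)$. The final error is thus at most $(O(M))^G\delta_1$. For a $\delta$ with polynomially many bits and a large enough $C_0$, we obtain
\[
 |o_1^c-\Pi_zS(z,\xi)|\le\eta/2,\qquad |o_2^c-\Pi_zf(z,\xi)|\le\eta/2 .
\]

\emph{The majority is correct.}
We claim that a subtree of depth $t$ with at most $t$ leaves from bad charts has a root within $\eta/2+t\delta_1$ of the correct vector. This is clear for $t=0$. For $t\ge1$, at most one child subtree has $t$ bad leaves. The other $r+1$ children satisfy the claim for $t-1$, and the root is within $\delta_1$ of their convex hull.

There are at most $r$ bad charts, so the claim applies to $o_1$ and $o_2$. We also have $|o_1|\le\delta_1$ and $|o_2-\xi|\le\delta_1$. The proposition follows once $(r+1)\delta_1\le\eta/2$.
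\end{proof}

\section{Completing the proof of hardness}\label{sec:hard}

\subsection{Odd codimension}

An instance of 2D-\textsc{Tucker} is a circuit that labels the grid $\{1,\dots,m\}^2$ with $\pm1,\pm2$, giving opposite labels to antipodal boundary points. A solution is a pair of opposite labels at corners of one grid cell. The problem is PPA-complete \cite{ABB}.

Rescale the grid to $[-1,1]^2$. Replace the label $\pm j$ by the vector $\pm e_j\in\R^2$, and interpolate bilinearly. This gives an $O(m)$-Lipschitz map $F$ with $\|F\|_1\le1$ that is odd on the boundary. In a cell with no opposite labels, $\|F\|_1=1$. So it suffices to find a point where $\|F\|_1<1/2$. Unless a cell containing the origin is already a solution, we may rename the labels so that $F_2(0)\ge1/2$.

Identify $\R^2$ with $\C$. For $|\zeta|\le1$ and $t\in\R$, define $g=(g_1,g_2)$ by $g(0,t)=0$ and
\[
 g(\zeta,t)=|\zeta|\,F\Bigl(\max(1-t,0)\,\frac{\zeta}{\|\zeta\|_\infty}\Bigr)\quad(t\ge0),
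 \qquad g(\zeta,t)=-g(-\zeta,-t)\quad(t\le0).
\]
The two formulas agree at $t=0$ by the boundary condition. The map $g$ is odd and $O(m)$-Lipschitz, and $g(\zeta,\pm1)=\pm|\zeta|F(0)$.

Since $r$ is odd, we can identify $\R^{r+1}$ with $\C\times\C^{(r-1)/2}$. This is the only place where the reduction uses parity. Write $z=(\zeta,z')$ and $t=\ip{\xi}{iz}$, using the real inner product. With $g=g(\zeta,t)$, put
\[
 S=\bigl(ig_1\zeta-|z'|^2,\ \bar\zeta z'\bigr),\qquad
 f=\mathrm{median}(-1,\,t-g_2,\,1)\cdot iz .
\]
Replacing $z$ by $-z$ negates $\zeta$, $z'$, $t$ and $g$, so it preserves $S$ and $f$. Apply Proposition~\ref{prop:sim} with $\eta$ a sufficiently small constant multiple of $1/m$.

\begin{lemma}
The resulting pair $(z,\xi)$ has $|z'|=O(\eta^{1/3})$ and $\|g(\zeta,t)\|_1=O(\eta^{2/3})$.
\end{lemma}

\begin{proof}
We have $|S-\lambda z|\le\eta$ for some real $\lambda$. Let $\rho=|z'|$, and suppose $\rho>0$. The second component of $S$ gives $|\bar\zeta-\lambda|\le\eta/\rho$. Hence
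\[
 |\mathrm{Im}\,\zeta|\le\eta/\rho,\qquad
 \lambda\,\mathrm{Re}\,\zeta\ge(\mathrm{Re}\,\zeta)^2-\eta/\rho\ge-\eta/\rho .
\]
The real part of the first component gives
\[
 \rho^2\le-g_1\,\mathrm{Im}\,\zeta-\lambda\,\mathrm{Re}\,\zeta+\eta\le3\eta/\rho .
\]
So $\rho^3\le3\eta$, and $|\zeta|$ is close to $1$.

The vector $(i\zeta,0)$ is orthogonal to $z$. Its inner product with $S$ gives $|g_1|\,|\zeta|^2\le\eta+\rho^2$. Thus $g_1=O(\eta^{2/3})$.

Finally, $iz$ is a unit vector orthogonal to $z$. Therefore $|t-\mathrm{median}(-1,t-g_2,1)|\le\eta$. If $t-g_2>1$, then $|t-1|\le\eta$. This forces $g_2\ge|\zeta|/2-O(m\eta)>\eta$, and so $t-g_2<1$, a contradiction. The case $t-g_2<-1$ is symmetric. Hence the median equals $t-g_2$, and $|g_2|\le\eta$.
\end{proof}

The vector $g(\zeta,t)/|\zeta|$ is, up to sign, the value of $F$ at an explicit point. That point has $\|F\|_1<1/2$, so its cell solves the Tucker instance. This proves PPA-hardness for odd $r$.

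\subsection{Even codimension}

Let $r\ge2$. Given a tame map $h:[0,1]^2\to[0,1]^2$ and $\varepsilon$ in binary, it is PPAD-hard to find $p$ with $|h(p)-p|\le\varepsilon$. This is the theorem of Chen and Deng \cite{CD}, applied to the interpolation of their grid colouring.

Put $p=(\mathrm{cl}(\xi_1),\mathrm{cl}(\xi_2))$. Apply Proposition~\ref{prop:sim} with
\[
 S=e_0,\qquad f=(0,h(p),0,\dots,0),\qquad \eta=\varepsilon/4 .
\]
From $|\Pi_ze_0|\le\eta$ we get $1-z_0^2\le\eta^2$, and so $|\ip{f}{z}|\le2\eta$. Hence $|f-\xi|\le3\eta$. The map $\mathrm{cl}$ is $1$-Lipschitz and fixes $[0,1]$, so $|h(p)-p|\le3\eta$. This proves PPAD-hardness.

Appendix~\ref{sec:member} proves the upper bounds and completes the proof of Theorem~\ref{thm:main}.

\section{Further work}

For $\beta\le1/(r+2)$ we prove membership of PPAD but no hardness result. The simplest open case asks for a hyperplane with a third of every set on each side. We do not know whether any positive constant fraction can be achieved in polynomial time.

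Our reductions use an exponentially small $\delta$. It would be interesting to prove Theorem~\ref{thm:main} for inverse-polynomial $\delta$ with the same small coordinates.

Finally, we have kept $r$ fixed. When $r$ grows with $n$, a solution would need to come with a certificate of its depth, and the right complexity class is unclear.

\appendix
\section{Membership in PPA and PPAD}\label{sec:member}

\subsection{A weighted Borsuk--Ulam problem}

Fix a constant $s$, and let $\K$ be $\R$ or $\C$. Let $z=(z_1,\dots,z_s)$, where $z_j$ is a unit vector in $\K^{N_j}$ and $N_j\ge2$. A $\K$-valued function $f$ has \emph{weight} $\chi$, a monomial in $\lambda_1,\dots,\lambda_s$, if
\[
 f(\lambda_1z_1,\dots,\lambda_sz_s)=\chi(\lambda)f(z)\qquad\text{for all $\lambda_j\in\K$ with $|\lambda_j|=1$.}
\]
The weights of \emph{level $j$} are $\lambda_j$ and $\lambda_j\lambda_l^{\pm1}$ with $l<j$. When $\K=\C$, we also allow one function of level $j$ to have weight $\lambda_j^2$.

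\begin{proposition}\label{prop:bu}
Suppose we are given $\eta>0$ in binary and tame functions $f_1,\dots,f_M$, of which exactly $N_j-1$ have level $j$. Finding $z$ with $|f_k(z)|\le\eta$ for all $k$ is in PPA if $\K=\R$, and in PPAD if $\K=\C$.
\end{proposition}

\paragraph{Common framework.}
We use a manifold $X$ divided into cubes of exponentially small side $\theta$, with a finite group $\Gamma$ acting on it. A \emph{vertex} is the centre of a face of any dimension. A \emph{simplex} is a chain of faces, ordered by dimension. A maximal chain is a \emph{flag}. For each $i$, a flag has exactly one \emph{$i$-neighbour}, which differs from it only in the face of dimension $i$.

A cochain is a function on the simplices of one dimension. We use the usual operations
\begin{align*}
 \cb A(v_0,\dots,v_{p+1})&=\textstyle\sum_i(-1)^iA(v_0,\dots,\widehat{v_i},\dots,v_{p+1}),\\
 (A\smile A')(v_0,\dots,v_{p+q})&=A(v_0,\dots,v_p)\,A'(v_p,\dots,v_{p+q}).
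\end{align*}

For each $k$ we will choose a reference function $f_k^0$ with the same weight as $f_k$. We will construct $\Gamma$-invariant cochains $E_k$, $E_k^0$ and $K_k$, computable in polynomial time, with these properties.
\begin{itemize}
\item[(a)] $\cb E_k=\cb E_k^0=0$ and $E_k-E_k^0=\cb K_k$.
\item[(b)] $E_k$ vanishes on all faces of a flag if $|f_k|>\eta$ at some vertex of that flag.
\end{itemize}
The $E_k$ are integer $2$-cochains when $\K=\C$, and $1$-cochains modulo $2$ when $\K=\R$. Put
\begin{gather*}
 H=E_1\smile\dots\smile E_M,\qquad H^0=E_1^0\smile\dots\smile E_M^0,\\
 B=\sum_kE_1\smile\dots\smile E_{k-1}\smile K_k\smile E^0_{k+1}\smile\dots\smile E_M^0 .
\end{gather*}
In both cases the Leibniz rule introduces no signs, so (a) gives
\begin{equation}\label{eq:stokes}
 H-H^0=\cb B .
\end{equation}
By (b), a flag with $H\ne0$ yields a solution. It remains to construct the cochains, to locate the flags with $H^0\ne0$, and to turn \eqref{eq:stokes} into a graph.

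\subsection{The complex case}

\paragraph{The manifold.}
Glue two copies of the square $\|p\|_\infty\le1$ in $\C$ along their boundaries. Identify the result with the Riemann sphere, by the identity on the first copy and by $p\mapsto p/\|p\|_\infty^2$ on the second. This identification is bi-Lipschitz. Divide both copies into squares of side $\theta$.

Let $X$ be the product of $M$ such spheres, one for each function $f_k$. For $(p_1,\dots,p_M)\in X$, let $z_j$ be the normalised coefficient vector of the binary form
\[
 \prod_{k\text{ of level }j}(T_1-p_kT_2),
\]
where the factor is $T_2$ if $p_k=\infty$. This form has $N_j$ coefficients.

A product of $N$ linear forms of unit norm has norm between $2^{-N}$ and $2^N$. The lower bound holds because the norm is at least the Mahler measure, which is multiplicative. So, up to phase, $z_j$ is a Lipschitz function on $X$ with an exponential constant.

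Let $\Gamma$ permute the factors within each level. It preserves $z$. It also preserves the orientation of $X$, because the factors are two-dimensional. Orbits have canonical representatives, obtained by sorting.

\paragraph{The cochains.}
We measure angles in turns. We take $\theta$ so small, and compute angles so accurately, that every approximation below has error less than $1/100$. All computed angles are rational and depend only on the values of $z$ at the vertices involved.

For an edge $(v,v')$, let $\tau_j(v,v')$ approximate the argument of the Hermitian product $\sum_a z_j(v')_a\overline{z_j(v)_a}$. Then $z_j(v')$ is very close to $e^{2\pi i\tau_j}z_j(v)$. For a weight $\prod_j\lambda_j^{a_j}$, put $\tau=\sum_ja_j\tau_j$. On each triangle, $\cb\tau$ is approximately an integer.

For a function $f$ of this weight, let $\varphi(v)$ approximate the argument of $f(z(v))$. We require this to be accurate only when $|f|\ge\eta/2$. Let $\omega(v,v')\in(-\frac12,\frac12]$ be congruent to $\varphi(v')-\varphi(v)-\tau(v,v')$ modulo $1$. Then $\cb\omega$ is approximately an integer. We define $E$ to be that integer.

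Since $\cb\cb\omega=0$, the integer $\cb E$ is approximately zero, so it is zero. If $f$ and $f^0$ have the same weight, then
\[
 K=\omega-\omega^0-\cb(\varphi-\varphi^0)
\]
is an integer cochain. The integer $E-E^0-\cb K$ is approximately zero, so it too is zero. This proves (a).

If $|f|>\eta$ at one vertex of a flag, then tameness and the choice of $\theta$ give $|\omega|<1/10$ on all its edges. This proves (b).

\paragraph{The reference functions.}
In the first square, a flag is a right-angled triangle. Choose translates of one such triangle whose centroids are at distance $\Omega(1/M)$ from each other and from the boundary of the square. Reserve one centroid $\alpha_*$. Give each function $f_k$ its own set $A_k$ of other centroids: two if its weight is $\lambda_j^2$, and one otherwise.

Write $z_j(\alpha)$ for the value of the form $z_j$ at $(\alpha,1)$. For $k$ of level $j$, let $f_k^0=\prod_{\alpha\in A_k}z_j(\alpha)$. Multiply this by $z_l(\alpha_*)$ if the weight contains $\lambda_l$ with $l<j$, and by $\overline{z_l(\alpha_*)}$ if it contains $\lambda_l^{-1}$.

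Let $\rho$ be a small constant multiple of $1/M$. Suppose all $|f_k^0|\le\eta$ at some point. We may decrease $\eta$ to any exponentially small threshold. Then, for each $k$ of level $1$, some root of $z_1$ is within $\rho$ of $A_k$. There are as many roots as sets, so this accounts for all the roots. Hence $|z_1(\alpha_*)|$ has an inverse-exponential lower bound. We repeat the argument at levels $2,\dots,s$. After applying an element of $\Gamma$, we have $|p_k-\alpha_k|\le\rho$ for all $k$, for some choice of $\alpha_k\in A_k$. By (b) for the reference functions, $H^0$ vanishes outside these regions.

In such a region, $f_k^0$ is $p_k-\alpha_k$ times a smooth factor with an inverse-exponential lower bound, and $\tau$ is approximately zero modulo $1$. Every edge of the subdivided square subtends an angle of less than $0.4$ turns at $\alpha_k$. The largest angle is $2\arctan3$ radians, at the hypotenuse of its own triangle. The argument of $f_k^0$ can be computed accurately at all vertices of the region, since $|p_k-\alpha_k|=\Omega(\theta)$ there, and we do so.

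It follows that $E_k^0$ is the winding number around $\alpha_k$ of the projection of a triangle to the $k$-th factor. This is nonzero only if the projection is the triangle with centroid $\alpha_k$.

Each step of a flag changes just one factor. So $H^0\ne0$ exactly when, for every $k$, steps $2k-1$ and $2k$ run through that triangle in the $k$-th factor. This determines one flag for each choice of $(\alpha_1,\dots,\alpha_M)$. There are at most $2^s$ choices, and the resulting flags are translates of each other. Let $\epsilon(\sigma)=\pm1$ be the orientation of a flag $\sigma$. We may orient $X$ so that $\epsilon H^0=1$ on all these flags.

\paragraph{The graph.}
The nodes are the $\Gamma$-orbits of flags. Neighbouring flags have opposite orientations, so they lie in different orbits. From $\sigma$ to its $i$-neighbour, send the integer flow
\[
 -\epsilon(\sigma)(-1)^iB(\sigma\text{ without its $i$-th vertex}).
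\]
This is antisymmetric and well defined on orbits, and it has polynomially many bits. By \eqref{eq:stokes}, the net outflow at $\sigma$ is $\epsilon(\sigma)(H^0-H)(\sigma)$.

If $H\ne0$ at one of the known flags, we are done. Otherwise each of them has net outflow $1$, and every other unbalanced node has $H\ne0$.

Replace a flow of value $t$ by $t$ parallel arcs. At each node, number the incoming arcs and the outgoing arcs, and link those with equal numbers. This gives a succinct directed graph of paths and cycles, with at most $2^s$ known sources. Any sink or other source lies at a node with $H\ne0$. Given a list of known sources, finding a sink or another source is in PPAD, by Goldberg and Hollender \cite{GH}. This proves the complex case.

\subsection{The real case}

Let $X=\prod_j\partial[-1,1]^{N_j}$, divided into cubes along the multiples of $\theta$, where $1/\theta$ is an integer. For $(p_1,\dots,p_s)\in X$, put $z_j=p_j/|p_j|$. The group $\Gamma=\{\pm1\}^s$ acts by negating factors, and it acts freely on vertices.

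Let $\varphi_k(v)\in\mathbb{Z}_2$ record the sign of $f_k(z(v))$, correctly whenever $|f_k|\ge\eta/2$. We compute it at a canonical point of each orbit and extend it according to the weight. An element of $\Gamma$ then changes $\varphi_k$ by a constant that depends only on the weight. So $E_k=\cb\varphi_k$ and $K_k=\varphi_k-\varphi_k^0$ are invariant, and (a) and (b) hold.

Index the coordinates of $p_j$ from $0$. Assign the $N_j-1$ other coordinates to the functions of level $j$. The reference function for the coordinate $p_{j,a}$ is $p_{j,a}-\frac\theta4p_{j,0}$, multiplied by $p_{l,0}$ if the weight contains $\lambda_l$ with $l<j$. We compute its sign exactly whenever it is nonzero.

Suppose $H^0\ne0$ on a flag. Then every reference function changes sign or vanishes on that flag. By induction on $j$, each $p_j$ is within $2\theta$ of $\pm e_0$ in every coordinate. Using $\Gamma$, take all these signs to be positive. Now $E_k^0$ is nonzero exactly on the edges along which the $k$-th assigned coordinate passes between $\le0$ and $\ge\theta/2$. So step $k$ of the flag must move that coordinate from $0$ to $\theta/2$. Hence exactly one orbit of flags has $H^0\ne0$.

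Join two neighbouring orbits whenever $B=1$ on their common facet. There are no loops, because $\Gamma$ acts freely on vertices. By \eqref{eq:stokes}, the degree of a node is congruent to $H+H^0$. Either the known node has $H\ne0$, or it has odd degree and every other node of odd degree has $H\ne0$. Pairing the edges at each node gives a problem in PPA. This completes the proof of Proposition~\ref{prop:bu}.

\subsection{\CT\ reduces to the weighted problem}

It suffices to treat $\beta=1/(r+1)$. Write $\hat p=(p,1)\in\R^{n+r}$, and let $R$ be an integer bounding $|\hat p|$ over all input points. For an $r\times(n+r)$ matrix $V$ with rows of norm at most $1$, let $q_i(V,w)$ be the $\lceil|S_i|/(r+1)\rceil$-th smallest of the numbers $\ip{w}{V\hat p}$, for $p\in S_i$. For a rational $0<\mu\le1$, define
\[
 \Psi_i(y)=\max_{|w|\le1}\bigl(q_i(V,w)-\ip{w}{y}\bigr),\qquad
 F_i(V)=\operatorname*{argmin}_{y\in\R^r}\ \bigl(\Psi_i(y)+\mu|y|^2\bigr).
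\]

\begin{lemma}\label{lem:center}
The map $F_i$ is tame, and $F_i(OV)=OF_i(V)$ for orthogonal $O$. For every unit $w$, we have $q_i(V,w)\le|F_i(V)|+\mu rR^2$.
\end{lemma}

\begin{proof}
The function $\Psi_i$ is convex and nonnegative, so the minimiser is unique. Equivariance follows from the definition.

The points $V\hat p$ have a centerpoint $y^*$. It satisfies $\Psi_i(y^*)=0$ and $|y^*|^2\le rR^2$. Hence $\Psi_i(F_i(V))\le\mu rR^2$, which gives the inequality, and $|F_i(V)|^2\le rR^2$.

Changing $V$ to $V'$ changes $\Psi_i$ by at most $R\|V-V'\|$. Strong convexity then gives
\[
 \mu\,|F_i(V)-F_i(V')|^2\le R\|V-V'\| .
\]
Finally, $F_i(V)$ is defined by a first-order formula of polynomial size with $O(r)$ real variables. So it can be approximated in polynomial time \cite{Ren}.
\end{proof}

We regard each $z_j$ as a vector of length $n+r$, by padding it with zeros.

\paragraph{Any $r$.}
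Take $\K=\R$, $s=r$ and $N_j=n+j$. Let $V$ have rows $z_1,\dots,z_r$. The functions of level $j$ are:
\begin{itemize}
\item the $j$-th coordinates of $F_1(V),\dots,F_n(V)$, with weight $\lambda_j$;
\item the products $\ip{z_l}{z_j}$ for $l<j$, with weight $\lambda_j\lambda_l$.
\end{itemize}
There are $n+j-1=N_j-1$ of them.

\paragraph{Even $r$.}
Take $\K=\C$, $s=r/2$ and $N_j=n+2j$. Let $V$ have rows $\mathrm{Re}\,z_j$ and $\mathrm{Im}\,z_j$, and identify $\R^r$ with $\C^s$ accordingly. The functions of level $j$ are:
\begin{itemize}
\item the $j$-th complex coordinates of $F_1(V),\dots,F_n(V)$, with weight $\lambda_j$;
\item the bilinear products $z_l\cdot z_j$ for $l\le j$, with weight $\lambda_j\lambda_l$;
\item the products $\bar z_l\cdot z_j$ for $l<j$, with weight $\lambda_j\lambda_l^{-1}$.
\end{itemize}
There are $n+2j-1=N_j-1$ of them.

\paragraph{Recovering the flat.}
In either case, apply Proposition~\ref{prop:bu} and round $V$ to a nearby rational matrix. The product equations make $VV^\top$ close to $I$ in the real case and to $I/2$ in the complex case. So $|V^\top w|\ge1/2$ for every unit $w$. Put $\delta'=\delta/(4R+4)$. By Lemma~\ref{lem:center}, we can choose $\mu$, $\eta$ and the rounding precision, with polynomially many bits, so that $q_i(V,w)\le\delta'$ for all $i$ and all unit $w$.

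Fix a unit $w$, and write $\ip{w}{V\hat p}=\ip{a}{p}+b$. This function is at most $\delta'$ at some input point. Considering $-w$, it is also at least $-\delta'$ at some input point. Hence $|b|\le R|a|+\delta'$. Since $|a|+|b|\ge1/2$, we get $|a|\ge1/(4R+4)$.

The linear part of $V$ therefore has rank $r$, and $\Lambda=\{p:V\hat p=0\}$ has codimension $r$. Every function $h$ in Definition~\ref{def:ct} has the form $(\ip{a}{p}+b)/|a|$ for some unit $w$. It is at most $\delta$ on at least $|S_i|/(r+1)$ points of each $S_i$. So $\Lambda$ is a solution. This proves membership of PPA for all $r$, and of PPAD for even $r$.

\paragraph{Odd $r$ and $\beta\le1/(r+2)$.}
Add a zero coordinate to every point. This gives an instance of even codimension $r+1$ in $\R^{d+1}$, which we solve at depth $1/(r+2)$. Project the resulting $(n-1)$-dimensional flat to $\R^d$, and enlarge it to dimension $n-1$ if necessary. An affine function that vanishes on this flat, regarded as a function on $\R^{d+1}$, vanishes on the flat we found and has the same gradient norm. So we obtain a solution of the original instance, which is therefore in PPAD. This completes the proof of Theorem~\ref{thm:main}. \qed

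\end{document}
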